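\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Oinf}{\mathcal{O}^{\infty}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{When symmetric powers commute with \'etale realisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a separated algebraic space of finite type over a separably closed field. If $X$ is proper or the characteristic is zero, we show that \'etale realisation commutes with the symmetric powers of $X$, with no normality hypothesis, completion or truncation. In characteristic $p$, for connected $X$, we show that it does so after profinite completion if and only if Frobenius is locally finite on the coherent cohomology of the cyclic \'etale covers of $X$ of degree prime to $p$. We also obtain exact criteria without completion when $X$ is normal or the field is uncountable. In particular, properness is not necessary.
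\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetric powers parametrise effective zero-cycles in algebraic geometry, and by the Dold--Thom theorem they turn homology into homotopy in topology. The \'etale realisation $\Pi X$ of an algebraic space $X$ lets us compare the two constructions, through a natural map of pro-spaces
$$c_n\colon \Pi(\Sym^n X)\to \Sym^n(\Pi X).$$
Tripathy \cite[Theorem 1]{Tri} proved that the two sides are weakly equivalent when $X$ is proper, normal and connected over a separably closed field. We ask for which $X$ the map $c_n$ is an equivalence. The answer involves the Frobenius $F$ on coherent cohomology. We call a semilinear operator \emph{locally finite} if every vector lies in a finite-dimensional stable subspace.

\begin{thm}\label{main}
Let $X$ be a separated algebraic space of finite type over a separably closed field $k$, and let $n\ge 2$.
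\begin{enumerate}
\item[(i)] If $X$ is proper or $k$ has characteristic zero, then $c_n$ is an equivalence of pro-spaces.
\end{enumerate}
Suppose now that $k$ has characteristic $p>0$ and that $X$ is connected.
\begin{enumerate}
\item[(ii)] The map $c_n$ is an equivalence after profinite completion if and only if $F$ is locally finite on $H^*(X',\mc O_{X'})$ for every cyclic \'etale cover $X'\to X$ of degree prime to $p$, including $X$ itself. If $X$ is normal, the same condition is necessary and sufficient for $c_n$ to be an equivalence.
\item[(iii)] If $F$ is locally finite on $H^*(X,L\otimes_{\mb F_p}\mc O_X)$ for every $\mb F_p$-local system $L$ with abelian monodromy, of finite or infinite rank, then $c_n$ is an equivalence. The converse is true if $k$ is uncountable, and is false for $k=\overline{\mb F}_p$.
\end{enumerate}
\end{thm}

The criteria do not depend on $n$, and they can be checked in practice. For example, the total space of a line bundle of degree zero on an elliptic curve in characteristic $p$ satisfies them exactly when the bundle has infinite order. For a non-normal, non-proper $X$ over a countable field of characteristic $p$, we have an exact criterion only after profinite completion. There is a reason for this: in section \ref{torus} we give an $X$ for which $c_n$ is an equivalence over $\overline{\mb F}_p$ and ceases to be one over a larger field.

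Several extensions of Tripathy's theorem are already known. Chough \cite[Theorem 6.12]{Cho} removed normality for proper $X$ at the price of profinite completion; a gap in the underlying K\"unneth formula was filled by Haine \cite{Hai}. Hoyois \cite{Hoy} treated quasi-projective $X$ up to $\mb Z/\ell$-homology for $\ell\neq p$. Haine, Holzschuh and Wolf \cite[Remarks 4.29 and 4.30]{HHW} gave versions of these results over more general fields, after profinite and prime-to-$p$ completion respectively. Part (i) removes the completions, and we deduce it by descent from the profinite K\"unneth formulas of \cite{Cho,HHW,Org}. Our main contribution is in (ii) and (iii), which concern non-proper spaces at the prime $p$, where none of these results apply.

The proof starts from a formula for quotients by finite groups. Write $\Orb_G$ for the category of transitive $G$-sets.

\begin{thm}\label{quot}
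Let a finite group $G$ act on a separated algebraic space $Z$, and let $Z\to Y$ be a finite $G$-invariant morphism whose geometric fibres are single orbits. Then
$$\colim_{G/H\in \Orb_G^{\mathrm{op}}}\Pi(Z^H)\to \Pi Y$$
is a weak equivalence.
\end{thm}

An equivariant homotopy type is the same as a diagram of fixed-point spaces \cite{Elm}, and the colimit of the diagram is the strict orbit space. With this reading of $(\Pi Z)/G$, Theorem \ref{quot} answers the question of Carlsson recorded in \cite[\S2]{Tri}. The use of the orbit category to study $c_n$ is due to Hoyois \cite[\S2]{Hoy}.

As in \cite{Tri}, one may apply the Dold--Thom theorem and topological stability \cite[Theorem 7]{Tri} levelwise to obtain the following.

\begin{cor}
Let $X$ be pointed and connected, and suppose that it satisfies one of the conditions of Theorem \ref{main} that make $c_n$ an equivalence. Then $\pi_i\Pi(\Sym^nX)\simeq\tilde H_i(\Pi X,\mb Z)$ as pro-groups for $0<i<n$.
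\end{cor}

Section \ref{defs} defines $c_n$, and section \ref{aside} illustrates the criterion. In section \ref{red} we prove Theorem \ref{quot} and Theorem \ref{main}(i). Section \ref{pi1} treats the fundamental group, where the Cartier operator takes over the role usually played by properness. Section \ref{suff} adds the cohomological comparison and proves that our conditions are sufficient, and section \ref{nec} proves the converses. An appendix shows that the weak equivalences we produce are equivalences of pro-spaces.

\section{Definitions and the comparison map}\label{defs}

By a \emph{variety} we mean a separated algebraic space of finite type over $k$, possibly reducible or nonreduced. Products of varieties are over $k$. The quotient $\Sym^nX=X^n/\Sigma_n$ of a variety is a variety, and the quotient map is finite with orbits as its geometric fibres \cite{Ryd}.

We work in the $\infty$-category of pro-spaces, so limits and colimits are homotopy limits and colimits. The realisation $\Pi X$ is the shape of the hypercomplete \'etale $\infty$-topos. Thus $\Map(\Pi X,K)=\Gamma(X,K)$ is the space of sections of the constant hypersheaf on a space $K$. For $X$ noetherian, $\Pi X$ is represented by the Artin--Mazur system $\{X_\alpha\}$ of simplicial sets of components of \'etale hypercovers \cite[\S5]{HoyG}. Quasi-compact hypercovers are cofinal, so we take each $X_\alpha$ to have finitely many simplices in each degree.

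Local systems on $\Pi X$, which by definition come from some $X_\alpha$, are the locally constant sheaves on $X$, and their cohomology is \'etale cohomology \cite[\S\S9--10]{AM}. They may have infinite monodromy. On a connected normal variety, however, the monodromy is finite: a component of a torsor under a discrete group is normal, hence irreducible, so its generic fibre is the spectrum of one finite field extension. For a normal scheme of finite type, all homotopy pro-groups are profinite \cite[11.1]{AM}.

A map of pro-spaces is a \emph{weak equivalence} if it induces an equivalence on $\Map(-,K)$ for all truncated $K$. For pointed connected pro-spaces this is the notion used in \cite{AM,Tri}. The map is a \emph{profinite equivalence} if the same holds for all truncated $K$ with finitely many components and finite homotopy groups. In general a weak equivalence need not be an equivalence. Call a pro-space $Z$ \emph{convergent} if $\Map(Z,K)\simeq\lim_m\Map(Z,\tau_{\le m}K)$ for every space $K$. Colimits of convergent pro-spaces are convergent, and a weak equivalence between convergent pro-spaces is an equivalence.

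As in \cite{Tri}, we put $\Sym^n\Pi X=\{\Sym^nX_\alpha\}$, using strict quotients. The next lemma is proved in the appendix.

\begin{lemma}\label{conv}
For every variety $X$, the pro-spaces $\Pi X$ and $\Sym^n\Pi X$ are convergent.
\end{lemma}

For $T=\Sigma_n/H$, let $o(T)=(T\times\{1,\dots,n\})/\Sigma_n$ be the set of $H$-orbits on $\{1,\dots,n\}$. The $H$-fixed locus in $X^n$ is $X^{o(T)}$. For a space $K$ there is a natural equivalence $\Sym^nK\simeq\colim_TK^{o(T)}$, with $T$ ranging over $\Orb_{\Sigma_n}^{\mathrm{op}}$ \cite[\S2]{Hoy}. We therefore have maps
\begin{equation}\label{zigzag}
\Pi(\Sym^nX)\xleftarrow{a}\colim_T\Pi(X^{o(T)})\to\colim_T(\Pi X)^{o(T)}\xrightarrow{b}\Sym^n\Pi X.
\end{equation}
The map $a$ is an equivalence by Theorem \ref{quot} and Lemma \ref{conv}, and we define $c_n$ to be the resulting composite. The comparison is written in the opposite direction in \cite{Tri}; ours exists whether or not a K\"unneth formula holds. By Lemma \ref{conv}, $c_n$ is an equivalence as soon as it is a weak equivalence.

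The map $b$ is always a weak equivalence. Indeed, the nerve of an orbit category has finite skeleta, so a limit over it of $m$-truncated spaces is a finite limit. It therefore commutes with the filtered colimit over $\alpha$.

\section{Aside: The criterion in two examples}\label{aside}

Let $k$ be algebraically closed of characteristic $p$, and let $n\ge2$.

First let $X$ be the total space of a line bundle $\mc L$ of degree zero on an elliptic curve $B$. The direct image of the structure sheaf of a cyclic \'etale cover of degree prime to $p$ is a sum of torsion line bundles. Each of them is pulled back from a torsion line bundle $\mc M$ on $B$, and has cohomology
$$\bigoplus_{j\ge0}H^*(B,\mc M\otimes\mc L^{-j}).$$
If $\mc L$ has infinite order, only $j=0$ can contribute. The cohomology is then finite-dimensional, and $c_n$ is an equivalence for this smooth non-proper surface. If $\mc L$ has finite order, then $X$ has a nonconstant function $f$. The functions $f,f^p,f^{p^2},\dots$ are linearly independent, so $c_n$ is not even a profinite equivalence.

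Next let $X$ be the complement of a point in $\mb P^2$. It has only constant functions, and section \ref{pi1} will show that $c_n$ is an isomorphism on fundamental groups. But $H^1(X,\mc O_X)$ is the local cohomology of the plane at the missing point, with basis $x^{-i}y^{-j}$ for $i,j\ge1$, and $F$ multiplies the exponents by $p$. So $c_n$ is not a profinite equivalence, and the condition on higher cohomology cannot be omitted.

\section{Descent and reductions}\label{red}

\begin{lemma}\label{desc}
Let $(Z_i)$ be a diagram of algebraic spaces finite over $Y$, indexed by $\Delta^{\mathrm{op}}$ or by $\Orb_G^{\mathrm{op}}$. For a geometric point $y$ of $Y$, let $Z_i(y)$ be its finite set of lifts. Suppose that the space $\colim_iZ_i(y)$ is contractible for every $y$. Then $\Gamma(Y,\mc F)\simeq\lim_i\Gamma(Z_i,\mc F)$ for every truncated \'etale sheaf of spaces $\mc F$ on $Y$. The same holds for $R\Gamma$ of an abelian sheaf.
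\end{lemma}

\begin{proof}
Write $f_i\colon Z_i\to Y$. A finite scheme over a strictly henselian local ring is a finite disjoint union of strictly henselian local schemes, so $(f_{i*}f_i^*\mc F)_y=\Map(Z_i(y),\mc F_y)$. On uniformly truncated objects our limit is a finite limit, so it commutes with stalks. The stalk of $\mc F\to\lim_if_{i*}f_i^*\mc F$ is therefore $\mc F_y\to\Map(\colim_iZ_i(y),\mc F_y)$, which is an equivalence. Now take global sections. For abelian sheaves, apply this to their Eilenberg--MacLane sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
Since $Z$ is separated, $Z^H$ is closed in $Z$ and so finite over $Y$. The $G$-set $Z(y)$ is transitive and $Z^H(y)=\Hom_G(G/H,Z(y))$. This is a representable presheaf on $\Orb_G$, so its colimit is contractible. Apply Lemma \ref{desc} to constant sheaves.
\end{proof}

From now on $k$ is algebraically closed. This loses nothing: a purely inseparable extension of $k$ commutes with $\Sym^n$, leaves \'etale sites unchanged, and does not affect whether the iterates of a vector under $F$ span a finite-dimensional space.

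Every variety receives a finite surjection from a scheme \cite[16.6]{LMB}, and hence from a normal scheme. The usual inductive construction then gives a hypercover by normal schemes for the topology of finite surjections. Its geometric fibres are contractible Kan complexes, so Lemma \ref{desc} applies to it and to its base changes. We call this \emph{finite descent}; see \cite{Cond} for much more general results of this kind.

For any pro-space $Z$, variety $Y$ and truncated space $K$, we have
\begin{equation}\label{exp}
\Map(Z\times\Pi Y,K)\simeq\Gamma(Y,\Map(Z,K)),
\end{equation}
because $\Map(Y_\alpha,-)$ commutes with filtered colimits of uniformly truncated spaces. Hence both sides of the K\"unneth map
\begin{equation}\label{kun}
\Map(\Pi X\times\Pi Y,K)\to\Gamma(X\times Y,K)
\end{equation}
satisfy finite descent in $Y$, and by symmetry in $X$. Moreover, if for fixed $X$ and $K$ the map \eqref{kun} is an equivalence for all $Y$, then \eqref{exp} and induction show that $\Pi(X^r)\to(\Pi X)^r$ induces an equivalence on $\Map(-,K)$ for all $r$. By \eqref{zigzag}, so does $c_n$.

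\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to show that \eqref{kun} is an equivalence for all $Y$ and all truncated $K$. By finite descent, which preserves properness, we may assume that $X$ and $Y$ are normal schemes. Then $X\times Y$ is normal, so all truncations of $\Pi(X\times Y)$ and of $\Pi X\times\Pi Y$ are profinite. The claim is now the K\"unneth formula for profinite \'etale homotopy types. It is known when one factor is proper \cite[Theorem 5.3]{Cho}, \cite{Hai}, and in characteristic zero \cite[Corollaire 4.9]{Org}; see also \cite[Corollaries 4.26 and 4.27]{HHW}.
\end{proof}

Until the appendix, $k$ has characteristic $p>0$. We finish this section with the semilinear algebra we need. Let $q$ be a power of $p$. A \emph{Frobenius module} is a $k$-vector space $M$ with a bijective $q$-semilinear operator $F$. We write $M^F$ and $M_F$ for the kernel and cokernel of $F-1$, and let $F$ act diagonally on tensor products.

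A vector lies in a finite-dimensional stable subspace exactly when it is killed by some $\sum a_iF^i$ with coefficients $a_i\in k$ not all zero. Hence local finiteness passes to subobjects, quotients, extensions and filtered colimits. If $M_{\mathrm{lf}}\subset M$ is the largest locally finite submodule, then $(M/M_{\mathrm{lf}})_{\mathrm{lf}}=0$.

\begin{lemma}\label{semi}
Let $M$ and $N$ be Frobenius modules.
\begin{enumerate}
\item[(a)] We have $M^F\otimes_{\mb F_q}k\simeq M_{\mathrm{lf}}$, and $F-1$ is surjective on $M_{\mathrm{lf}}$.
\item[(b)] If $N_{\mathrm{lf}}=0$, then $(M\otimes_kN)^F=0$, and the map $(M'\otimes_kN)_F\to(M\otimes_kN)_F$ is injective for every Frobenius submodule $M'\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) reduces to the finite-dimensional case, which is Lang's theorem \cite[\S1]{Katz}. For (b), write a fixed tensor as $\sum_{i=1}^r u_i\otimes v_i$ with $r$ minimal. The span of the $v_i$ depends only on the tensor. As $\sum Fu_i\otimes Fv_i$ is another minimal expression, this span is $F$-stable, and so it is zero. The injectivity follows from $((M/M')\otimes_kN)^F=0$ and the snake lemma.
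\end{proof}

Let $\Oinf=\colim_F\mc O$ be the perfection of the structure sheaf. For an $\mb F_p$-local system $L$ on $X$, the space
$$M(L)=H^*(X,L\otimes_{\mb F_p}\Oinf)=\colim_FH^*(X,L\otimes_{\mb F_p}\mc O)$$
is a graded Frobenius module with $q=p$. We call $L$ \emph{good} if $F$ is locally finite on $M(L)$. By the description of local finiteness above, this is equivalent to local finiteness on $H^*(X,L\otimes_{\mb F_p}\mc O)$. The Artin--Schreier sequence gives an exact sequence
\begin{equation}\label{AS}
0\to M(L)_F\xrightarrow{\delta}H^*(X,L)\xrightarrow{\iota}M(L)^F\to0,
\end{equation}
in which $\delta$ raises degree by one.

\begin{lemma}\label{cyclic}
The condition in Theorem \ref{main}(ii) holds if and only if every local system on $X$ of rank one over a finite field of characteristic $p$ is good.
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be a cyclic \'etale cover of degree $m$ prime to $p$. Then $H^*(X',\mc O)=H^*(X,\pi_*\mb F_p\otimes\mc O)$, compatibly with $F$. As $\mb F_p[\mb Z/m]$ is a product of finite fields, $\pi_*\mb F_p$ is a sum of rank one local systems over finite fields. Conversely, such a local system is trivialised by some $\pi$, so by Maschke's theorem it is a summand of a sum of copies of $\pi_*\mb F_p$.
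\end{proof}

\section{On to the fundamental group}\label{pi1}

Throughout this section, $X$ is a connected variety such that $F$ is locally finite on $H^0(X,\mc O)$. By Lemma \ref{semi}(a), this gives $H^0(X,\Oinf)=k$.

\begin{prop}\label{fund}
For every variety $Y$ and every discrete group $G$, the map \eqref{kun} is an equivalence for $K=BG$. Consequently $c_n$ induces an equivalence on $\Map(-,BG)$.
\end{prop}

We view a torsor on $X\times Y$ as a family of covers of $Y$ parametrised by $X$. Each cover is determined by its logarithmic differential forms. We shall show that symmetric functions of these forms are functions on the perfection of $X$, so that they cannot vary.

\subsection{Fixed points of the Cartier operator}

Let $Y=\Spec A$ be connected and \'etale over $\mb G_m^d$, with $d\ge1$ and coordinates $t_1,\dots,t_d$. Let $B$ be a perfect $k$-algebra and $D$ a finite \'etale $B\otimes_kA$-algebra. Each $f\in D$ can be written uniquely as $\sum_af_a^pt^a$ with $a\in\{0,\dots,p-1\}^d$. Put
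$$C(f)=f_0,\qquad V(D)=\{f\in D: C(f)=f\}.$$
The operator $C$ is additive and satisfies $C(g^pf)=gC(f)$. It commutes with maps of such algebras and with change of the perfect algebra $B$.

For $B=k$, it is the Cartier operator on top forms, written in the basis $d\log t_1\wedge\dots\wedge d\log t_d$. The Cartier operator fixes $d\log g\wedge d\log t_2\wedge\dots\wedge d\log t_d$ for every unit $g$, so
\begin{equation}\label{dlog}
\frac{t_1}{g}\frac{\partial g}{\partial t_1}\in V(D)\qquad\text{for } g\in D^\times.
\end{equation}

\begin{lemma}\label{poly}
There are an integer $N$ and a monic polynomial $\Phi\in D[T]$ of degree $p^N$ with the following property. For every $k$-point $x$ of $\Spec B$, with $D_x=D\otimes_{B,x}k$, the group $V=V(D_x)$ is finite, and the image of $\Phi$ in $D_x[T]$ is $\prod_{v\in V}(T-v)^{p^N/|V|}$.
\end{lemma}

\begin{proof}
We first bound the fixed vectors by the familiar contraction of degrees under a Cartier operator, as in \cite{And}. By Noether normalisation and smoothness, $A$ is finite flat over a polynomial ring $k[s]=k[s_1,\dots,s_d]$. So $D$ is a finite projective $B[s]$-module. Choose a complement $D'$ such that $D\oplus D'$ has a finite basis $(e_i)$, and extend $C$ by zero on $D'$. Let $c\ge0$ bound the degrees in $s$ of the vectors $C(s^\beta e_i)$ for $\beta\in\{0,\dots,p-1\}^d$. Since $B$ is perfect and
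$$C(b^ps^{p\gamma+\beta}e_i)=bs^\gamma C(s^\beta e_i),$$
we have $\deg Cm\le(\deg m)/p+c$ for all $m$. The same holds after base change along $x$. Thus the submodule of vectors of degree at most $2c$ is $C$-stable, and its fibre at any $x$ contains every fixed vector.

Let $m_1,\dots,m_N$ be a $B$-basis of this submodule, and write $Cm_j=\sum_ia_{ij}m_i$. The vector $\sum_jw_j^pm_j$ is fixed exactly when
$$w_i^p=\sum_ja_{ij}w_j\qquad(1\le i\le N).$$
These equations define a subgroup scheme $\Spec B'\subset\mb G_{a,B}^N$. The algebra $B'$ is free of rank $p^N$ over $B$, on the monomials with all exponents less than $p$. The $k$-points of its fibre at $x$ correspond bijectively to $V(D_x)$, since fixed vectors have no component in $D'_x$.

Let $u\in B'\otimes_BD$ be the projection of $\sum_jw_j^p\otimes m_j$, and let $\Phi$ be the characteristic polynomial over $D$ of multiplication by $u$. All local rings of a finite group scheme over $k$ have the same length, which for the fibre at $x$ is $p^N/|V|$. At the point corresponding to $v\in V$, the value of $u$ is $v$. Filtering each local ring by powers of its maximal ideal gives the stated factorisation.
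\end{proof}

\subsection{Families of covers are constant}

\begin{lemma}\label{const}
Let $Y$ be a connected normal scheme of finite type and $P$ a $G$-torsor on $X\times Y$. For $x\in X(k)$, let $Y_x$ be a component of $P|_{x\times Y}$. The isomorphism class of the finite Galois cover $Y_x\to Y$ does not depend on $x$.
\end{lemma}

\begin{proof}
We may assume $\dim Y\ge1$. Let $K_x$ be the function field of $Y_x$, inside a fixed algebraic closure of $k(Y)$. Fix $x_0\in X(k)$. By normality and symmetry it suffices to show that $K_{x_0}\subset K_x$ for all $x$.

Shrinking $Y$ does not change these fields, so assume that $Y=\Spec A$ is \'etale over $\mb G_m^d$. Choose a generator $g$ of $K_{x_0}$ over $k(Y)$. Replacing $g$ by $g+t_1$ if necessary, we have $\partial g/\partial t_1\ne0$. Shrink $Y$ again so that $g$ and $g+1$ are units on $Y_{x_0}$. Put $V_x=V(\mc O(Y_x))$, a Galois-stable subset of $K_x$. By \eqref{dlog}, $V_{x_0}$ contains two nonzero elements with ratio $(g+1)/g$, so it generates $K_{x_0}$. It is therefore enough to show that $V_x$ is independent of $x$.

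Choose a finite surjection $\tilde X\to X$ from a normal scheme, and cover $\tilde X$ by finitely many connected affine opens $\Spec B_0$. For each, choose a component $\Spec D_0$ of the pullback of $P$ to $\Spec B_0\times Y$. It is finite \'etale and surjective over this normal scheme. Apply Lemma \ref{poly} to the perfection $B$ of $B_0$ and to $D=D_0\otimes_{B_0}B$. After raising the polynomials $\Phi$ to suitable powers, we may use the same $N$ for all the opens.

If $\tilde x\in(\Spec B)(k)$ lies over $x$, then $\Spec D_{\tilde x}$ is a disjoint union of copies of $Y_x$, and $V(D_{\tilde x})$ is the corresponding product of copies of $V_x$. So $\Phi$ specialises at $\tilde x$ to
$$\Phi_x=\prod_{v\in V_x}(T-v)^{p^N/|V_x|},$$
which lies in $A[T]$ by Galois invariance.

Fix $y\in Y(k)$ and $j\geq 0$, and let $h(x)\in k$ be the value at $y$ of the $j$th coefficient of $\Phi_x$. Let $Z$ be the disjoint union of the fibres over $y$ of the schemes $\Spec D_0$. The pullback of $h$ to $Z(k)$ is given by a section of $\Oinf$, namely the $j$th coefficient of $\Phi$. The two pullbacks of this section to $Z\times_XZ$ agree on $k$-points, so they are equal. Now $Z\to X$ is an \'etale cover followed by a finite surjection, and $\Oinf$ satisfies descent for both \cite[Theorem 4.1]{BS}. Hence $h$ comes from $H^0(X,\Oinf)=k$ and is constant. As $y$ and $j$ were arbitrary, $\Phi_x$ is independent of $x$, and so is its set of roots $V_x$.
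\end{proof}

\begin{proof}[Proof of Proposition \ref{fund}]
By finite descent we may assume that $Y$ is a normal scheme. Let $Y'$ range over \'etale $Y$-schemes. By \eqref{exp}, the map \eqref{kun} is obtained by taking sections of a map of sheaves, from the constant sheaf on $\Gamma(X,BG)$ to $Y'\mapsto\Gamma(X\times Y',BG)$. We check that this is an equivalence on stalks.

For connected $Y'$, pullback of torsors from $X$ to $X\times Y'$ is fully faithful. Indeed, this is \'etale local on $X$, and for trivial torsors it follows from $\pi_0(U\times Y')=\pi_0(U)$. It remains to show that a torsor $P$ on $X\times Y$, with $Y$ normal and connected, comes from $X$ after an \'etale cover of $Y$. By Lemma \ref{const}, after such a cover $P$ is trivial on $x\times Y$ for every $x\in X(k)$.

Fix $y\in Y(k)$. Let $I$ be the locally constant sheaf of isomorphisms from the pullback of $P|_{X\times y}$ to $P$. We must extend its tautological section $s$ over $X\times y$ to $X\times Y$. An extension is unique if it exists, and this remains true after any change of the variety $X$. So by finite descent it suffices to extend $s$ when $X$ is a connected normal scheme; we no longer use the hypothesis on $H^0$.

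Let $W$ be the component of $I$ containing $s$. It is irreducible and finite \'etale over $X\times Y$. The generic fibre of $W\to X$ is connected and has a rational point, so it is geometrically connected. By \cite[9.7.7]{EGA}, the fibre $W_x$ is connected for some $x\in X(k)$. But $I$ is constant on $x\times Y$, so $W_x\simeq Y$. Thus $W$ has degree one over $X\times Y$, and it is the required extension. The assertion about $c_n$ follows from the discussion after \eqref{kun}.
\end{proof}

\section{Whitehead and Artin--Schreier}\label{suff}

We now follow the strategy of \cite[\S7]{Tri} and combine the fundamental group with twisted cohomology. The Whitehead theorem we use is the following form of \cite[4.3]{AM}, obtained by induction on the Postnikov tower of the test space $K$. A map $Z\to Z'$ of connected pro-spaces is a weak equivalence if and only if it induces an equivalence on $\Map(-,BG)$ for every group $G$ and an isomorphism on cohomology for every local system of abelian groups on $Z'$. The same holds for profinite equivalences, with finite groups and finite local systems.

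\begin{lemma}\label{cohkun}
Let $E$ be a field, and let $L$ and $L'$ be $E$-local systems of finite rank on varieties $X$ and $Y$. If $E$ has characteristic $p$, suppose that $L$ is good. Then
$$R\Gamma(X,L)\otimes_ER\Gamma(Y,L')\simeq R\Gamma(X\times Y,L\boxtimes_EL').$$
\end{lemma}

\begin{proof}
All complexes involved lie in nonnegative degrees, so both sides satisfy \'etale and finite descent in each variable. We may thus assume that $Y=\Spec B$ and $L'=E$.

If $E$ has characteristic zero, we reduce further to $X$ and $Y$ connected normal schemes. All three homotopy types then have profinite homotopy groups, so higher cohomology vanishes. In degree zero the claim holds because $Y$ is connected.

If $E$ has positive characteristic $\ell\ne p$, we reduce to $X$ a scheme. The left side is $R\Gamma(X,L)\otimes_{\mb F_\ell}R\Gamma(Y,\mb F_\ell)$, and $L$ is a filtered colimit of constructible $\mb F_\ell$-sheaves. For these sheaves the claim is Deligne's K\"unneth formula \cite[Th.\ finitude, 1.11]{Del}.

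If $E$ has characteristic $p$, then \eqref{AS} and Lemma \ref{semi}(a) show that $R\Gamma(X,L)\otimes_{\mb F_p}k\to R\Gamma(X,L\otimes\Oinf)$ is an equivalence. Flat base change for quasi-coherent cohomology, followed by the colimit along $F$, gives
$$R\Gamma(X\times Y,L\otimes\Oinf)\simeq R\Gamma(X,L\otimes\Oinf)\otimes_kB^\infty\simeq R\Gamma(X,L)\otimes_{\mb F_p}B^\infty,$$
where $B^\infty$ is the perfection of $B$. On the right, $F$ acts only on $B^\infty$. Taking the fibre of $F-1$ proves the claim.
\end{proof}

We reduce to coefficients in a field by a standard d\'evissage.

\begin{lemma}\label{dev}
Let $\Lambda$ be a commutative noetherian ring. Suppose that a class of $\Lambda$-modules contains every residue field $\kappa(\mathfrak p)$, is closed under filtered colimits, and contains the third term of a short exact sequence whenever it contains the other two. Then it contains all modules.
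\end{lemma}

\begin{proof}
Every module is a filtered colimit of iterated extensions of modules $\Lambda/\mathfrak q$, with $\mathfrak q$ in its support. If the lemma fails, choose a prime $\mathfrak p$ maximal such that $\Lambda/\mathfrak p$ is not in the class. The module $\kappa(\mathfrak p)/(\Lambda/\mathfrak p)$ is supported at strictly larger primes, so it is in the class. Then so is $\Lambda/\mathfrak p$, a contradiction.
\end{proof}

Let $X$ be connected and $n\ge2$. We have $\pi_1\Sym^nX_\alpha=H_1(X_\alpha,\mb Z)$, and $X_\alpha^n\to\Sym^nX_\alpha$ induces the sum of the abelianisation maps \cite[Proposition 8]{Tri}. So a rank one $E$-local system $L$ on $X$ determines a rank one local system $L^{(n)}$ on $\Sym^n\Pi X$, and all rank one local systems arise this way. We also write $L^{(n)}$ for its pullback to $\Sym^nX$.

If the orbits of $H\subset\Sigma_n$ have sizes $m_1,\dots,m_r$, then $L^{(n)}$ restricts to $L^{m_1}\boxtimes\dots\boxtimes L^{m_r}$ on the $H$-fixed locus. By \eqref{zigzag} and the topological K\"unneth formula, the map
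$$c_n^*\colon R\Gamma(\Sym^n\Pi X,L^{(n)})\to R\Gamma(\Sym^nX,L^{(n)})$$
is therefore a limit over $\Orb_{\Sigma_n}$ of the maps
\begin{equation}\label{kappa}
R\Gamma(X,L^{m_1})\otimes_E\dots\otimes_ER\Gamma(X,L^{m_r})\to R\Gamma(X^r,L^{m_1}\boxtimes\dots\boxtimes L^{m_r}).
\end{equation}

\begin{prop}\label{crit}
Let $X$ be a connected variety with $F$ locally finite on $H^0(X,\mc O)$. Suppose that \eqref{kappa} is an equivalence for all fields $E$ of characteristic $p$, all rank one $L$ and all positive $m_1,\dots,m_r$. Then $c_n$ is an equivalence. If this is assumed only for finite $E$, then $c_n$ is a profinite equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{fund}, the Whitehead theorem and Lemma \ref{conv}, we need only compare cohomology. A local system on $\Sym^n\Pi X$ is a module over the noetherian ring $\Lambda=\mb Z[H_1(X_\alpha,\mb Z)]$ for some $\alpha$. Cohomology on both sides commutes with filtered colimits, since $\Sym^nX$ is noetherian and the spaces $\Sym^nX_\beta$ have finite skeleta. So the modules for which $c_n^*$ is an equivalence have the closure properties of Lemma \ref{dev}.

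A residue field $E$ of $\Lambda$ gives a local system $L^{(n)}$. The maps \eqref{kappa} are equivalences by hypothesis if $E$ has characteristic $p$, and by Lemma \ref{cohkun} otherwise. Hence so is their limit $c_n^*$. For the profinite assertion, note that a finite $\Lambda$-module is an iterated extension of finite residue fields.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(ii) and (iii)]
Under the condition in (iii), every rank one local system over a field of characteristic $p$ is good. Under the condition in (ii), the same is true over finite fields, by Lemma \ref{cyclic}. In each case Lemma \ref{cohkun} and Proposition \ref{crit} apply. Finally, if $X$ is normal, a rank one local system over any field of characteristic $p$ has finite monodromy. It is then a direct sum of copies of a rank one local system over a finite subfield, so the condition in (ii) already makes it good.
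\end{proof}

\section{Necessity and the transfer}\label{nec}

Let $X$ be connected, let $n\ge2$, and let $L$ have rank one over a field $E$ of characteristic $p$. We want to detect a failure of the K\"unneth formula for $X^n$ on the quotient $\Sym^nX$. We cannot simply take invariants, as $p$ may divide $n!$, so we use a transfer.

Let $\mc C$ be a functor from $\Orb_{\Sigma_n}$ to the derived $\infty$-category of $E$. Mapping the constant functor $E$ into $\mc C$ gives $\lim\mc C$. Mapping the functor $T\mapsto E[T]$ into $\mc C$ gives $\mc C(\Sigma_n)$, by the Yoneda lemma. The augmentation $E[T]\to E$ is natural in $T$. So is the map $E\to E[T]$ sending $1$ to $\sum_\sigma\sigma t$, which does not depend on $t\in T$. These induce maps
$$\res\colon\lim\mc C\to\mc C(\Sigma_n),\qquad\tr\colon\mc C(\Sigma_n)\to\lim\mc C,$$
which are natural in $\mc C$ and satisfy $\res\circ\tr=\sum_{\sigma\in\Sigma_n}\sigma^*$.

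We apply this to the source and target of \eqref{kappa}. On the free orbit, that map is the external product
$$\kappa\colon H^*(X,L)^{\otimes_En}\to H^*(X^n,L^{\boxtimes n}),$$
and $\Sigma_n$ acts by permuting the factors. We obtain
\begin{equation}\label{transfer}
\res\circ\, c_n^*=\kappa\circ\res,\qquad c_n^*\circ\tr=\tr\circ\,\kappa.
\end{equation}
We also need the compatibility of external products with the Artin--Schreier boundary in \eqref{AS}:
\begin{equation}\label{prod}
a\times\delta(u)=\pm\delta(\iota(a)\times u).
\end{equation}
Since $\iota\delta=0$, an external product with two factors in the image of $\delta$ vanishes.

\subsection{Failure of surjectivity}

\begin{proof}[Proof of necessity in Theorem \ref{main}(ii)]
Suppose that the condition fails. By Lemma \ref{cyclic}, there is a rank one local system $L$ over a finite field $E=\mb F_q$ which is not good. We show that $c_n^*$ is not surjective for the finite local system $L^{(n)}$. Then $c_n$ is not a profinite equivalence, and in particular not an equivalence.

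The sheaf $L\otimes_{\mb F_p}\Oinf$ is the sum of the sheaves $L\otimes_E\Oinf$ over the embeddings $E\to k$. For one embedding, the $q$-power Frobenius is not locally finite on $M=H^*(X,L\otimes_E\Oinf)$. In this proof $F$ denotes that operator, and $\delta$ and $\iota$ come from the Artin--Schreier sequence for $\mb F_q$. The K\"unneth formula for quasi-coherent cohomology gives an exact sequence
$$0\to(M^{\otimes_kn})_F\xrightarrow{\delta}H^*(X^n,L^{\boxtimes n})\xrightarrow{\iota}(M^{\otimes_kn})^F\to0.$$
Put $N=M/M_{\mathrm{lf}}$, which is nonzero.

We claim that if $\delta(z)$ lies in the image of $\kappa$, then $z$ maps to zero in $(N^{\otimes n})_F$. Choose a graded complement $W$ to the image of $\delta$ in $H^*(X,L)$, so that $\iota\colon W\simeq M^F$. By \eqref{prod}, every element of the image of $\kappa$ has the form $\kappa(w)+\delta(z')$, where $w\in W^{\otimes n}$ and $z'$ is a sum of tensors with $n-1$ factors in $M^F$. The map $\iota\kappa$ is injective on $W^{\otimes n}$ by Lemma \ref{semi}(a). So if this element equals $\delta(z)$, then $w=0$, and $z=z'$ in $(M^{\otimes n})_F$. Since $n-1\ge1$ and $M^F$ maps to zero in $N$, the claim follows.

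Choose a homogeneous $m\in M$ with nonzero image in $N$, and put
$$z_0=m\otimes Fm\otimes\dots\otimes F^{n-1}m,\qquad z=\sum_{\sigma\in\Sigma_n}\sigma^*z_0.$$
The images of the $F^jm$, for $j\in\mb Z$, form a basis of a Frobenius submodule $P\subset N$. So $P^{\otimes n}$ is a sum of lines indexed by $\mb Z^n$, and $F$ shifts the index by $(1,\dots,1)$. The $n!$ terms of $z$ have distinct indices with the same coordinate sum, so they lie in distinct orbits of this shift. Hence $z$ is nonzero in $(P^{\otimes n})_F$. By Lemma \ref{semi}(b), applied to one factor at a time, the map $(P^{\otimes n})_F\to(N^{\otimes n})_F$ is injective; here we again use $n\geq2$.

By the claim, $\delta(z)=\res(\tr\delta(z_0))$ is not in the image of $\kappa$. By \eqref{transfer}, $\tr\delta(z_0)$ is not in the image of $c_n^*$.
\end{proof}

\subsection{Failure of injectivity}

\begin{proof}[Proof of necessity in Theorem \ref{main}(iii) for uncountable $k$]
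Suppose that the condition fails, so that some module over some $\mb F_p[H_1(X_\alpha,\mb Z)]$ is not good. Good modules have the closure properties of Lemma \ref{dev}. So some residue field $E$ of this ring gives a rank one local system $L$ which is not good. The field $E$ is countable.

We first show that $M_F$ is uncountable, where $M=M(L)$. The \v Cech complex of an affine \'etale cover trivialising $L$ shows that $M$ has countable dimension over $k$. So the nonzero module $N=M/M_{\mathrm{lf}}$ has the form $N_0\otimes_{k_0}k$, for a Frobenius module $N_0$ over a countable algebraically closed subfield $k_0$. The Frobenius module $Q=k/k_0$ over $k_0$ has $Q_{\mathrm{lf}}=0$, since an element of $k$ which a nonzero additive polynomial over $k_0$ sends into $k_0$ is algebraic over $k_0$. Choose a nonzero $m\in N_0$, and let $P\subset N_0$ be the submodule with basis $F^jm$, $j\in\mb Z$. Then $M_F$ surjects onto $(N_0\otimes_{k_0}Q)_F$. By Lemma \ref{semi}(b), this group contains $(P\otimes_{k_0}Q)_F\simeq Q$, which is uncountable.

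As $E$ is countable, the image of $\delta$ therefore contains homogeneous classes $a_1,\dots,a_n\in H^*(X,L)$ which are linearly independent over $E$. Put $a=a_1\otimes\dots\otimes a_n$. By \eqref{prod} we have $\kappa(a)=0$, so $c_n^*(\tr a)=0$ by \eqref{transfer}. On the other hand,
$$\res(\tr a)=\sum_\sigma\pm a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}\ne0.$$
So $c_n^*$ is not injective.
\end{proof}

\subsection{Dependence on the ground field}\label{torus}

It remains to give a counterexample to the converse in (iii) over $\overline{\mb F}_p$. We use a mapping torus of Frobenius. Let $X_0$ be the $\mb F_p$-scheme obtained from $\mb A^1\times\mb P^1$ by pinching along the finite map $\mb A^1\times\{0,\infty\}\to\mb A^1$ given by $(x,0)\mapsto x$ and $(x,\infty)\mapsto x^p$ \cite[\S5]{Fer}. Then $X=X_0\otimes k$ is a connected variety which is neither proper nor normal.

Let $L$ have rank one over a field $E$ of characteristic $p$. Its pullbacks to $\mb A^1\times\mb P^1$ and to $\mb A^1$ have finite monodromy of order prime to $p$, so they are trivial. Thus $L$ is described by a gluing constant $t\in E^\times$, which may be arbitrary, and it descends to a local system $L_0$ on $X_0$. The Mayer--Vietoris sequence of the pinching identifies $R\Gamma(X_0,L_0\otimes\mc O)$ with
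$$E[x]\xrightarrow{1-t\phi}E[x],$$
where $\phi$ is the $E$-linear map $x^j\mapsto x^{pj}$. Frobenius acts on this complex by $\phi$. It therefore acts on the cohomology $H$ as the scalar $t^{-1}$. Also $H\ne0$, as $x$ is not in the image of $1-t\phi$, and $H^*(X,L\otimes\mc O)=H\otimes_{\mb F_p}k$. It follows that $L$ is good exactly when $t$ is algebraic over $\mb F_p$. By what we have proved, $c_n$ is a profinite equivalence for every $k$, and is not an equivalence when $k$ is uncountable.

Now take $k=\overline{\mb F}_p$. We check the hypothesis of Proposition \ref{crit}. For algebraic $t$, including $t=1$, all powers of $L$ are good and Lemma \ref{cohkun} applies. For transcendental $t$, Frobenius acts on
$$H'=H^*(X_0^r,(L_0^{m_1}\boxtimes\dots\boxtimes L_0^{m_r})\otimes\mc O)$$
as the scalar $\tau=t^{-(m_1+\dots+m_r)}$, by the quasi-coherent K\"unneth formula over $E$. On $H'\otimes_{\mb F_p}\mb F_{p^s}$ we have $F^s=\tau^s\ne1$, so $F-1$ is bijective there. Passing to the union over $s$, it is bijective on $H'\otimes_{\mb F_p}k$. By \eqref{AS}, the target of \eqref{kappa} vanishes, and the case $r=1$ shows that its source vanishes too. So $c_n$ is an equivalence over $\overline{\mb F}_p$, although the condition in (iii) fails. This completes the proof of Theorem \ref{main}.

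\section{Appendix: Proof of convergence}

The argument is modelled on the finite-dimensional Whitehead theorem of Artin and Mazur \cite[\S12]{AM}. Here $k$ may have any characteristic.

\begin{proof}[Proof of Lemma \ref{conv}]
We first find an integer $d\geq1$ which bounds the cohomological dimension, for all abelian sheaves, of $X$ and of every affine \'etale $X$-scheme $U$. For torsion sheaves on $U$ there is a bound depending only on $\dim X$ \cite[X]{SGA4}. For sheaves of $\mb Q$-vector spaces, \'etale cohomology equals Nisnevich cohomology, since higher Galois cohomology is torsion, and so it vanishes above $\dim X$. For a general sheaf $\mc A$, the kernel and cokernel of $\mc A\to\mc A\otimes\mb Q$ are torsion, so we obtain a uniform bound for all $U$. A bound for $X$ follows by Mayer--Vietoris and the induction principle for algebraic spaces \cite[Tag 08GP]{Stacks}.

Next we show that a hypersheaf $\mc F$ on $X$ with $d$-connected stalks has a global section. By the bound on cohomology, the maps $(\tau_{\le m+1}\mc F)(U)\to(\tau_{\le m}\mc F)(U)$ are at least $(m-d)$-connected for every affine $U$. Hence $\mc F\to\lim_m\tau_{\le m}\mc F$ is an equivalence on stalks, and so an equivalence. The obstructions to constructing a section of this tower lie in the groups $H^{m+1}(X,\pi_m\mc F)$ for $m>d$, which vanish.

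Now let $\Pi X\to K$ be a map to a CW complex, that is, a section of the constant hypersheaf on $K$. The inclusion of the $(d+1)$-skeleton of $K$ has $d$-connected homotopy fibres, so by the previous paragraph the section lifts to that skeleton. Taking $K=X_\alpha$, we find that some transition map $X_\beta\to X_\alpha$ factors up to homotopy through a complex of dimension at most $d+1$. Then $\Sym^nX_\beta\to\Sym^nX_\alpha$ factors up to homotopy through a complex $W$ of dimension at most $e=n(d+1)$.

For any space $K$, the map $\Map(W,K)\to\Map(W,\tau_{\le m}K)$ is at least $(m-e)$-connected. Passing to the filtered colimit over $\alpha$, the factorisations above show that
$$\Map(\Sym^n\Pi X,K)\to\Map(\Sym^n\Pi X,\tau_{\le m}K)$$
is at least $(m-e)$-connected as well. Letting $m$ tend to infinity proves that $\Sym^n\Pi X$ is convergent. The case $n=1$ is the assertion for $\Pi X$.
\end{proof}

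\end{document}
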